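\documentclass[envcountsame,envcountsect,runningheads,11pt]{llncs}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}
\newcommand{\done}{\mathit{done}}
\newcommand{\Copy}{\mathit{Copy}}
\newcommand{\Go}{\mathit{Go}}
\newcommand{\code}{\mathit{code}}
\newcommand{\Wr}{\mathit{wr}}
\newcommand{\Loop}{\mathit{loop}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Gate}{\mathsf{Gate}}
\newcommand{\Ptr}{\mathsf{Ptr}}
\newcommand{\Cnt}{\mathsf{Cnt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\myend}{\mbox{ }\hfill$\Box$}

\title{Tableaux with an Optimal Exponent for Hybrid PDL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

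\begin{abstract}
We give a tableau decision procedure for ABoxes in HPDL (Hybrid Propositional Dynamic Logic) with converse, together with matching lower bounds. Let $m$ be the number of propositions and modal atoms of the input, $k$ the number of nominals used inside formulas, and $w$ the treewidth of the role assertions. Up to a polynomial factor, the procedure runs in time $(2^m+k)^{k+w+1+\eps}$ for every $\eps>0$. For $k=w=0$, which covers PDL, we prove without any hypothesis that the base~2 is optimal, even for random access machines. For $w=0$ and every fixed $k$, the optimal exponent equals that of a generic search problem, and it is $(k+1)m$ under the Strong Exponential Time Hypothesis. In terms of the input size $n$ alone, the procedure takes time $2^{O(n^2)}$. A bound $2^{o(n^2)}$ would carry over to all of nondeterministic quadratic time.
\end{abstract}

\section{Introduction}

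Propositional dynamic logic (PDL)~\cite{FL79} is a modal logic whose modalities are regular programs. Besides its use in program verification, it serves as a description logic, in which facts about named individuals are collected in an ABox. Hybrid PDL (HPDL) adds nominals, that is, formulas that hold in exactly one state. Satisfiability is \textsc{ExpTime}-complete for both logics~\cite{FL79,Pratt80,SV01}. This classification does not say how large the exponent is, or what a nominal contributes to it.

Pratt gave two exponential-time procedures for PDL. One prunes the set of all Hintikka sets~\cite{Pratt79}, and the other is a tableau method~\cite{Pratt80}. Later tableau procedures, based on global caching, cover ABoxes~\cite{NS10} and converse~\cite{GW10}. Fischer and Ladner~\cite{FL79} proved a lower bound $c^{N/\log N}$ for inputs of $N$ bits and some $c>1$. As far as we know, upper and lower bounds with the same base have not been obtained.

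For HPDL, Sattler and Vardi~\cite{SV01} obtained the \textsc{ExpTime} bound by automata. Kaminski and Smolka~\cite{KS14} gave a goal-directed procedure that runs in \textsc{NExpTime}. Nguyen~\cite{Nguyen17} gave the first direct \textsc{ExpTime} tableau procedure for ABoxes in HPDL, and his analysis yields time $2^{O(n^4)}$ for inputs of size~$n$. The best bound known to us comes from Kaminski, Schneider and Smolka~\cite{KSS11}, who try every choice of Hintikka sets for the nominals and then prune. This takes time $2^{O(n^2)}$.

For a finer comparison, let $m$ be the {\em lean size} of the input: the number of propositions plus the number of occurrences of atomic programs in modalities, where a repeated subformula counts once. As in~\cite{PSV06}, an unnamed state is described by $m$ bits. For a fixed total number $K$ of nominals, a direct implementation of~\cite{KSS11} costs about $2^{(K+3)m}$. There are $2^{Km}$ choices, each followed by up to $2^m$ rounds that inspect $4^m$ pairs.

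In this article, we lower the exponent and show that the new one is optimal. Let $k$ count only the nominals that occur inside formulas, and let $w$ be the treewidth of the role assertions between the remaining ones. Polynomial factors are omitted in the following summary.
\begin{itemize}
\item We decide ABox satisfiability in HPDL with converse in deterministic time $(2^m+k)^{k+w+1+\eps}$, for every $\eps>0$. The total number of individuals does not appear in the exponent.
\item For PDL this is $2^{(1+\eps)m}$. We prove unconditionally that $2^{(1-\eps)m}$ is impossible.
\item For $w=0$ and every $k$, the optimal exponent is exactly that of guessing $km$ bits and verifying them in time $2^m$. Under the Strong Exponential Time Hypothesis (SETH), it is therefore $(k+1)m$.
\item We also give lower bounds in terms of $w$, and in terms of $n$ alone.
\end{itemize}

The procedure keeps the guess-and-prune scheme of~\cite{Pratt79,KSS11}. It replaces the pairs of types by paths through cached subsets, as in Yates's algorithm~\cite{Yates37}. It checks eventualities with a data structure for decremental connectivity, as has been done for Markov decision processes~\cite{CDHS19}.

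The main lower bound has two parts. First, we simulate $2^h$ steps of a random access machine in alternating space $h+O(\log h)$, with leading constant one. This adapts an idea of Heath~\cite{Heath23}, who simulates random access by cyclic circuits of near-linear size. We prove the space-bounded version in full, using path copying~\cite{DSST89} and the rank and select operations of wavelet trees~\cite{GGV03}. Second, we pass $h$ bits from a state to its successors with only $h+O(\log h)$ modal atoms.

Section~\ref{sec:prel} introduces the logic and the parameters. Section~\ref{sec:calc} describes the calculus and states all results. An example follows in Section~\ref{sec:ex}, the proofs in Section~\ref{sec:proofs}, and concluding remarks in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prel}

\subsection{Hybrid Propositional Dynamic Logic}

Let $p$ range over propositions, $a,b$ over nominals, and $\sigma,\tau$ over atomic programs. A {\em step} $\varrho$ is an atomic program $\sigma$ or its converse $\sigma^-$, and $\bar\varrho$ is the opposite step. Formulas and programs are given by
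\[
\varphi ::= \top\mid p\mid a\mid\lnot\varphi\mid\varphi\land\varphi\mid\dia{\alpha}\varphi,
\qquad
\alpha ::= \varrho\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^*\mid\varphi?\,.
\]
The other connectives are abbreviations, and $[\alpha]\varphi$ stands for $\lnot\dia{\alpha}\lnot\varphi$. Converse is allowed in our upper bounds and is not used in our lower bounds.

A {\em Kripke model} $\mM$ has a non-empty set of states. It interprets $p$ as a set of states, $a$ as a state $a^\mM$, and $\sigma$ as a binary relation. The program operators denote converse, composition, union, reflexive-transitive closure, and the identity on the states satisfying $\varphi$. The formula $a$ holds only at $a^\mM$, and $\dia{\alpha}\varphi$ holds at the states that have an $\alpha$-successor satisfying~$\varphi$.

An {\em ABox} $\Gamma$ is a finite non-empty set of assertions $a\!:\!\varphi$ and role assertions $\sigma(a,b)$. It is {\em satisfiable} if in some model each such $\varphi$ holds at $a^\mM$ and each such pair $(a^\mM,b^\mM)$ belongs to $\sigma^\mM$. Its {\em size} $n$ is its number of symbols. The {\em subformulas} of $\Gamma$ are those of the asserted formulas, including those inside tests.

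A nominal of $\Gamma$ is {\em inner} if it is a subformula of $\Gamma$, and {\em outer} otherwise. We write $k$ for the number of inner nominals. The {\em graph} of $\Gamma$ has the outer nominals as vertices, and joins two distinct ones if they occur in a common role assertion. The {\em width} $w$ of $\Gamma$ is the treewidth of this graph, and is 0 if there are no edges. A single formula corresponds to an ABox of width~0.

\subsection{Automaton-Modal Operators and Types}

For each distinct subformula $\dia{\alpha}\varphi$ of $\Gamma$, take the Thompson automaton of the regular expression $\alpha;\varphi?$. Its letters are steps and tests, and we regard an empty transition as the test $\top?$. It has exactly one step transition for each occurrence of a step in $\alpha$ outside tests. The automata are pairwise disjoint and have total size $O(n)$.

For an automaton state $q$, the formula $\dia{q}$ holds at $x$ if some word accepted from $q$ can be executed from $x$. So $\dia{\alpha}\varphi$ is equivalent to $\dia{q}$ for the initial state $q$ of its automaton. Let $\Theta$ be the set of all step transitions. We identify $\theta=(q,\varrho,q')\in\Theta$ with the {\em modal atom} $\dia{\varrho}\dia{q'}$. The {\em lean} of $\Gamma$ consists of $\Theta$ and the propositions of $\Gamma$. We write $m$ for its cardinality and put
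\[ D=2^m+k. \]

A {\em type} is a set $H$ of elements of the lean and inner nominals. We define $H\models\psi$ by induction on subformulas. A proposition or a nominal holds if it belongs to $H$, and $\top,\lnot,\land$ have their usual meaning. We put $H\models\dia{q}$ if some path of test transitions, all of whose tests hold in $H$, leads from $q$ to an accepting state or to the source of some $\theta\in H$. Applied to initial states, this defines $H\models\dia{\alpha}\varphi$. For a step $\varrho$, let
\begin{align*}
\Out_\varrho(H)&=\{(q,\varrho,q')\in H\}\cup\{(q,\bar\varrho,q')\in\Theta\mid H\not\models\dia{q'}\},\\
\In_\varrho(H)&=\{(q,\varrho,q')\in\Theta\mid H\models\dia{q'}\}\cup\{(q,\bar\varrho,q')\in\Theta\setminus H\}.
\end{align*}
We write $H\to_\varrho H'$ if $\In_\varrho(H')\subseteq\Out_\varrho(H)$. This says that $H'\models\dia{q'}$ implies $(q,\varrho,q')\in H$, and $H\models\dia{q'}$ implies $(q,\bar\varrho,q')\in H'$, for all such transitions in~$\Theta$. In particular, $H\to_\varrho H'$ iff $H'\to_{\bar\varrho}H$.

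For a state $x$ of a model $\mM$, let $\tp(x)$ consist of the elements of the lean and the inner nominals that hold at~$x$.

\begin{lemma}\label{lem:types}
A subformula of $\Gamma$ or a formula $\dia{q}$ holds at $x$ iff it holds in $\tp(x)$. If $(x,x')\in\varrho^\mM$, then $\tp(x)\to_\varrho\tp(x')$.
\end{lemma}
\begin{proof}
The first assertion follows by induction on subformulas. For $\dia{q}$, split an executable word at its first step, if it has one. The second assertion follows from the first and the meaning of the modal atoms.\myend
\end{proof}

\subsection{Machines and Hypotheses}

Time is measured on deterministic random access machines (RAMs) whose word length is logarithmic in the time bound and the input length. The usual variants of this model agree up to polylogarithmic factors~\cite{GS89}. We use two known results.
\begin{itemize}
\item For every $\eps>0$, some language is decidable in time $2^N$, where $N$ is the input length, but not in time $O(2^{(1-\eps)N})$~\cite{CR73}.
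\item The strongly connected components of a directed graph with $S$ vertices and edges can be maintained deterministically under edge deletions in total time $S^{1+o(1)}$~\cite{BCK24}.
\end{itemize}

SETH~\cite{IP01} states that for every $\eps>0$ there is an $\ell$ such that $\ell$-SAT with $N$ variables is not decidable in time $O(2^{(1-\eps)N})$. The {\em Max-3-SAT hypothesis} (see~\cite{LVW18}) states that Max-3-SAT is not solvable in this time for any $\eps>0$.

\section{A Tableau Calculus for HPDL}\label{sec:calc}

\subsection{The Data Structure}

A {\em nominal assignment} $\eta$ maps each inner nominal to a type, so that $b\in\eta(a)$ iff $\eta(a)=\eta(b)$. A type is {\em admissible} for $\eta$ if it contains no nominal or is a value of~$\eta$. There are at most $D$ admissible types, and $\eta(a)$ is the only one that contains~$a$.

\begin{definition}\em
The {\em tableau} $G_\eta$ is a directed graph with the following nodes:
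\begin{itemize}
\item the {\em states}, which are the types admissible for $\eta$;
\item the {\em requirement nodes} $(H,q)$, where $H$ is a state and $H\models\dia{q}$;
\item the {\em transit nodes} $(\theta,X)$, where $\theta\in\Theta$ and $X\subseteq\Theta$;
\item a node $\done$.
\end{itemize}
Requirement nodes and transit nodes are called {\em non-states}. Each node is {\em open} or {\em closed}, and is initially open.\myend
\end{definition}

States are ``and''-nodes and non-states are ``or''-nodes. Caching is global, since a node is identified with its label. The node $(\theta,X)$ with $\theta=(q,\varrho,q')$ asks for a type $H'$ with $H'\models\dia{q'}$ and $\In_\varrho(H')\subseteq X$. Sharing these nodes is what keeps the number of edges nearly linear in~$D$.

\subsection{Tableau Rules}

The edges are created by the following rules, in which $\theta=(q,\varrho,q')$. An edge is created only if both of its ends are nodes.
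\[
\begin{array}{l@{\qquad}l@{\qquad}l}
(\textit{state}) & H\longrightarrow(H,q)&\\
(\textit{final}) & (H,q)\longrightarrow\done & \text{if $q$ is accepting}\\
(\textit{test}) & (H,q)\longrightarrow(H,q') & \text{if $(q,\psi?,q')$ is a transition and $H\models\psi$}\\
(\textit{trans}) & (H,q)\longrightarrow(\theta,\Out_\varrho(H)) & \text{if }\theta\in H\\
(\textit{drop}) & (\theta,X)\longrightarrow(\theta,X\setminus\{\theta'\}) & \text{if }\theta'\in X\\
(\textit{enter}) & (\theta,\In_\varrho(H'))\longrightarrow(H',q')&
\end{array}
\]
Then the following two rules are applied, in any order, until nothing changes.
\begin{description}
\item[\rm(\textit{close}$_1$)] Close a non-state that has no path of open nodes to $\done$.
\item[\rm(\textit{close}$_2$)] If a successor of a state $H$ is closed, close $H$ and all its successors.
\end{description}

\subsection{Checking Satisfiability}

A {\em match} of $\Gamma$ in the resulting tableau $G_\eta$ is a map $\mu$ from the nominals of $\Gamma$ to open states such that $\mu$ extends $\eta$, $\mu(a)\models\varphi$ for all $a\!:\!\varphi\in\Gamma$, and $\mu(a)\to_\sigma\mu(b)$ for all $\sigma(a,b)\in\Gamma$. The next theorem is the conjunction of Lemmas~\ref{lem:sound} and~\ref{lem:complete}.

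\begin{theorem}[Soundness and Completeness]\label{thm:main}
An ABox $\Gamma$ is satisfiable iff it has a match in $G_\eta$ for some nominal assignment~$\eta$.\myend
\end{theorem}

The decision procedure builds each $G_\eta$ in turn and searches for a match along a tree decomposition of the graph of $\Gamma$. For fixed $w$, an optimal decomposition can be found in linear time~\cite{Bod96}. One may also use a single bag, so the factor $k+w+1$ need never exceed the total number of nominals plus one.

\begin{theorem}[Complexity]\label{thm:upper}
Let $\eps>0$. Given a tree decomposition of width $w$, the procedure runs in deterministic time
\[ D^k\,(D^{1+\eps}+D^{w+1})\,n^{O(1)}. \]
For fixed $k$ and $w$, this is $2^{(k+1+\eps)m}n^{O(1)}$ if $w=0$, and $2^{(k+w+1)m}n^{O(1)}$ if $w\geq1$ (take $\eps=1$). It is always $2^{O(n^2)}$.\myend
\end{theorem}

\subsection{Optimality}

Let $e_k$ be the infimum of all $e$ such that satisfiability of ABoxes of width~0 with at most $k$ inner nominals is decidable in time $2^{em}n^{O(1)}$.

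Every RAM $R$ defines a {\em $k$-search problem}: given a word $x$ and a number $h$ in unary, is there a $y\in\{0,1\}^{kh}$ such that $R$ accepts $(x,y)$ within $2^h$ steps? Let $s_k$ be the infimum of all $e$ such that every $k$-search problem is decidable in time $2^{eh}(h+|x|)^{O(1)}$. Exhaustive search gives $s_k\leq k+1$.

\begin{theorem}[Optimality]\label{thm:opt}
\begin{enumerate}
\item For every $k\geq0$, we have $e_k=s_k$.
\item We have $e_0=1$. In particular, PDL satisfiability is not decidable in time $2^{(1-\eps)m}n^{O(1)}$ for any $\eps>0$.
\item Under SETH, $e_k=k+1$ for every $k$.\myend
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:width}
Fix $k\geq0$, $w\geq1$ and $\eps>0$, and consider ABoxes with at most $k$ inner nominals and width at most~$w$. Under SETH, their satisfiability is not decidable in time $2^{(k+w-\eps)m}n^{O(1)}$. If $w\geq4$, then under the Max-3-SAT hypothesis it is not decidable in time $2^{(k+w+1-\eps)m}n^{O(1)}$.\myend
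\end{theorem}

\begin{theorem}\label{thm:length}
Every language in $\mathrm{NTIME}(N^2)$ reduces in polynomial time to satisfiability of ABoxes of size $O(N)$. Hence HPDL is not decidable in time $2^{o(n^2)}$ unless $\mathrm{NTIME}(N^2)\subseteq\mathrm{DTIME}(2^{o(N^2)})$.\myend
\end{theorem}

\section{An Illustrative Example}\label{sec:ex}

We run the procedure on the ABox used as an example in~\cite{Nguyen17}:
\[ \Gamma=\{a\!:\![\sigma^*]p,\ \sigma(a,b),\ b\!:\!\dia{(a?\cup\sigma)^*}\lnot p\}. \]
Here $a$ is inner and $b$ is outer, so $k=1$ and $w=0$. The subformulas $\delta_1=\dia{\sigma^*}\lnot p$ and $\delta_2=\dia{(a?\cup\sigma)^*}\lnot p$ contribute modal atoms $\theta_1$ and $\theta_2$, so $m=3$. We have $H\models\delta_i$ iff $p\notin H$ or $\theta_i\in H$.

Let $\mathcal S$ be the set of types that contain $p$ but not $\theta_1$. If $H\in\mathcal S$ and $H\to_\sigma H'$, then $H'\not\models\delta_1$, and so $H'\in\mathcal S$. A match must therefore send both $a$ and $b$ into~$\mathcal S$.

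Now let $H\in\mathcal S$ be a state that satisfies $\delta_2$, and let $q$ be the initial state of the automaton of $\delta_2$. A path from $(H,q)$ meets only types in $\mathcal S$. It never passes the final test $\lnot p?$, so it does not reach $\done$. Thus (\textit{close}$_1$) closes $(H,q)$ and (\textit{close}$_2$) closes $H$. There is no match, and $\Gamma$ is unsatisfiable.

The ABox $\{a_i\!:\!p\lor p'\mid 1\leq i\leq N\}\cup\{a_1\!:\!\dia{\sigma}\bot\}$ shows the effect of treating outer nominals separately. The calculus of~\cite{Nguyen17} resolves all disjunctions before it forms a state, so it creates at least $2^N$ nodes. Here $k=w=0$ and $m=3$, and our procedure takes polynomial time.

\section{Proofs}\label{sec:proofs}

\subsection{Complexity Analysis}

\begin{lemma}\label{lem:close}
For every $\eps>0$ and every $\eta$, the tableau $G_\eta$ and its open nodes can be computed in time $D^{1+\eps}n^{O(1)}$.
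\end{lemma}
\begin{proof}
There are $O(Dn)$ requirement nodes and at most $m2^m$ transit nodes. The rule (\textit{drop}) creates at most $m^22^m$ edges, and the other rules create $O(n)$ edges per admissible type. So the graph has size $S=O(Dn^2)$ and is built in time $Dn^{O(1)}$.

Take the subgraph on the non-states and $\done$, and add auxiliary edges from $\done$ to all non-states. A node reaches $\done$ iff it lies in the same strongly connected component. We maintain these components by~\cite{BCK24}.

Keep a worklist, initially containing all non-states. Repeatedly remove a node from it. If the node is open, test whether it reaches $\done$. If it does not, close it and apply (\textit{close}$_2$) if possible. Whenever a non-state is closed, delete the non-auxiliary edges entering it and put their sources on the worklist. Each closure is an application of a rule, and there are $O(S)$ deletions and tests.

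It remains to show that (\textit{close}$_1$) does not apply at the end. Otherwise, let $U\neq\emptyset$ be the set of open non-states that do not reach $\done$. Every remaining edge with source in $U$ ends in $U$. Consider the last test made on a node $u$ of $U$. No edge with source in $U$ was deleted afterwards, since its source would have been tested again. Hence $u$ did not reach $\done$ at the time of that test, and was closed. This is a contradiction.\myend
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
To enumerate the nominal assignments, order the inner nominals. Each one either is identified with an earlier one, or starts a new class and selects a subset of the lean. This gives at most $D^k$ assignments.

For each assignment, apply Lemma~\ref{lem:close} and check the conditions on a match that involve only inner nominals. What remains is a constraint satisfaction problem. Its variables are the outer nominals, its domain is the set of open states, and its binary constraints lie on the edges of the graph of $\Gamma$. Dynamic programming over the decomposition solves it in time $D^{w+1}n^{O(1)}$~\cite{Freuder90}. The last bound of the theorem holds because $m,k,w\leq n$.\myend
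\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
If $\Gamma$ is satisfiable, then it has a match in some $G_\eta$.
\end{lemma}
\begin{proof}
Let $\mM$ be a model of $\Gamma$, put $\mu(a)=\tp(a^\mM)$, and let $\eta$ be the restriction of $\mu$ to the inner nominals. Then $\eta$ is a nominal assignment and every $\tp(x)$ is admissible. By Lemma~\ref{lem:types}, it suffices to show that no $\tp(x)$ is closed.

Suppose that $\dia{q}$ holds at $x$. An execution of an accepted word gives a path from $(\tp(x),q)$ to $\done$, as follows. A test gives a (\textit{test}) edge. A step $\varrho$ from $x'$ to $x''$ gives a (\textit{trans}) edge, some (\textit{drop}) edges and an (\textit{enter}) edge, because $\In_\varrho(\tp(x''))\subseteq\Out_\varrho(\tp(x'))$. The path ends with a (\textit{final}) edge.

Let $U$ consist of the states $\tp(x)$ and all nodes on all these paths. Every non-state in $U$ reaches $\done$ inside $U$. By Lemma~\ref{lem:types}, a requirement node $(H,q)$ belongs to $U$ iff $H$ does. Hence neither closing rule can be the first to close a node of~$U$.\myend
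\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If $\Gamma$ has a match $\mu$ in $G_\eta$, then $\Gamma$ is satisfiable.
\end{lemma}
\begin{proof}
Let the states of $\mM$ be the open states of $G_\eta$. Let $p$ hold at $H$ iff $p\in H$, let $\sigma^\mM$ be $\to_\sigma$, and let $a^\mM=\mu(a)$. We show by induction that a subformula $\psi$ holds at $H$ in $\mM$ iff $H\models\psi$. The conditions on a match then imply that $\mM$ satisfies~$\Gamma$.

Propositions and Boolean connectives are immediate. For an inner nominal $a$, recall that $\eta(a)$ is the only admissible type containing it. For $\dia{\alpha}\varphi$, we prove the claim for all formulas $\dia{q}$ of its automaton. The induction hypothesis covers the tests of this automaton.

Let $H\models\dia{q}$. As $H$ is open, so is $(H,q)$, which therefore has a path of open nodes to $\done$. Each requirement node on the path belongs to an open state. Each maximal segment of transit nodes leads from some $\Out_\varrho(H')$ down to a subset $\In_\varrho(H'')$, so $H'\to_\varrho H''$. The path thus describes an execution in $\mM$ of a word accepted from~$q$.

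Conversely, let a word accepted from $q$ be executable from $H$. We use induction on its length. If it is empty, then $q$ is accepting. If its first transition is $(q,\psi?,q')$, then $H\models\psi$ and $H\models\dia{q'}$. If its first transition is $\theta=(q,\varrho,q')$, then $H\to_\varrho H'$ for some $H'\models\dia{q'}$, and so $\theta\in H$. In each case $H\models\dia{q}$.\myend
\end{proof}

\subsection{Simulating a Random Access Machine}

We pass from RAMs to formulas through alternating machines whose memory is counted exactly. Fix $k\geq0$.

\begin{definition}\em
A {\em register machine} of length $h$ takes as input a Boolean matrix $y$ with rows $1,\ldots,k$ and columns $0,\ldots,h-1$. It has a finite set $Q$ of control states, with initial element $q_0$. A {\em configuration} is a pair $(q,\xi)\in Q\times\{0,1\}^h$.

Each control state is {\em accepting}, a {\em query} $(i,j,b)$, {\em existential} or {\em universal}. A control state $q$ of the last two kinds specifies, for each bit $\beta$, a bit $\Wr(q,\beta)$ and control states $q_1(\beta),q_2(\beta)$. The successors of $(q,\beta\xi')$ are then $(q_e(\beta),\,\xi'\,\Wr(q,\beta))$ for $e=1,2$.

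The {\em accepted} configurations form the least set that contains the accepting configurations, the query configurations with $y_{ij}=b$, the existential ones with an accepted successor, and the universal ones whose successors are both accepted. The machine {\em accepts} $y$ if $(q_0,0^h)$ is accepted.\myend
\end{definition}

We assume an existential control state $\Loop$ that leads only to itself, with $\Wr(\Loop,\beta)=\beta$. None of its configurations is accepted.

By rotating the register and counting steps in the control, a machine can read or overwrite any cell. We may therefore describe it as a program that uses an array of $h$ bits and a constant number of further variables of polynomial range. These variables are part of the control state.

\begin{lemma}\label{lem:ram}
Fix a RAM $R$. Given $x$ and $h_0$ in unary, one can construct in polynomial time a register machine of length $h=h_0+O(\log(h_0+|x|))$, with $h\geq h_0$, that has the following property. It accepts $y$ iff $R$ does not accept $(x,y')$ within $2^{h_0}$ steps, where $y'$ consists of the first $h_0$ columns of~$y$.
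\end{lemma}
\begin{proof}
{\em Step 1: records that are fetched at most once.}
We construct $h$, a Boolean circuit $C$ with fan-in at most two, and a bit string $S_0$. Put $T=2^{h-1}$. These data determine strings $S_z$ of a common length, called {\em records}, by
\[ S_z=0\cdots0\quad(T\leq z<2T),\qquad S_{t+1}=C(S_t,S_{\pi(t)},y)\quad(0\leq t<T-1), \]
where the {\em pointer} $\pi(t)$ is the number written in the first $h$ bits of $S_t$. We arrange that, for every $y$:
\begin{itemize}
\item $\pi$ is injective on $\{0,\ldots,T-1\}$;
\item $\pi(t)\leq t$ or $\pi(t)\geq T$, for every $t<T$;
\item the last bit of $S_{T-1}$ is 1 iff $R$ accepts $(x,y')$ within $2^{h_0}$ steps.
\end{itemize}

Let $\lambda=O(h_0+\log|x|)$ be the word length of $R$. View its memory as a binary tree of depth $\lambda$ with words at the leaves. A record stores at most one version of one tree node. For a leaf this is its word. For an inner node it is the pair of indices of the records that store its children, with a special value for an untouched subtree. Each record also holds the time $t$, the processor state with a step counter, the index of the current root, and a buffer for one branch.

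A memory access fetches the nodes of one branch into the buffer, from the top down, skipping untouched subtrees. It then stores new versions of all nodes of that branch, from the bottom up. Only current versions are fetched, and a fetched version is superseded during the same access. So no record is fetched twice. A step that needs no record uses $\pi(t)=T+t$.

The simulation first writes $x$ and $y'$ into the memory, with $x$ built into $C$. It then runs $R$, and finally idles until time $T-1$. An instruction takes $O(\lambda)$ steps, so $h$ can be chosen as claimed. One step is computed by a circuit constructible in polynomial time.

\smallskip\noindent{\em Step 2: short names for times.}
The machine cannot hold $t$ and $\pi(t)$ together, so it will transform one into the other gradually. Write numbers with the most significant bit first, and index lists from~0.

For a string $u$ with $|u|\leq h$, let $L_u$ be the increasing list of all $t<T$ such that $\pi(t)$ begins with $u$. For the empty string $u$ we have $L_u[t]=t$. Since $\pi$ is injective,
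\begin{equation}\label{eq:size}
|L_u|\leq2^{h-|u|}.
\end{equation}
So we may write the indices of $L_u$ with $h-|u|$ bits.

Let $|u|<h$, $|v|\leq h-|u|$ and $d\in\{0,1\}$. The {\em block} $v$ of $L_u$ consists of the entries whose index begins with $v$. Let $L^d_{u,v}$ be the list of those entries of the block whose pointer begins with $ud$. For empty $v$, this list is $L_{ud}$. For $|v|<h-|u|$, it is a concatenation:
\begin{equation}\label{eq:concat}
L^d_{u,v}=L^d_{u,v0}\,L^d_{u,v1}.
\end{equation}
An index $\rho$ into $L^d_{u,v}$ needs $h-|u|-|v|$ bits. Hence the string $uv\rho$ fills the register exactly. The lengths and the bit $d$ are kept in the control.

\smallskip\noindent{\em Step 3: the program.}
The machine checks claims of four kinds:
\begin{itemize}
\item $\Rec(z,j,b)$: bit $j$ of $S_z$ is $b$;
\item $\Gate(t,g,b)$: gate $g$ has value $b$ in the computation of $S_{t+1}$;
\item $\Ptr(u,r,j,b)$: the entry $L_u[r]$ exists, and bit $j$ of its pointer is $b$;
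\item $\Cnt(u,d,v,j,b)$: the binary digit of weight $2^j$ in $|L^d_{u,v}|$ is $b$.
\end{itemize}
Bits of records and pointers are numbered from~1. The register holds $z$, $t$, $ur$ or a string beginning with $uv$, respectively. Everything else is in the control.

To {\em ask} for a bit, the machine guesses it and then branches universally. One branch checks the corresponding claim on its own copy of the register, and the other continues. No stack is needed. If a stated requirement fails or an addition overflows, the machine enters $\Loop$.

When the register holds $uv\rho$, the machine can add $|L^d_{u,v0}|$ to $\rho$, or subtract it, in place. It asks for one digit at a time, starting with the least significant, and keeps the carry in the control. The prefix $uv$ is not changed by this, so each side branch can form its claim.

The machine starts by checking that the last bit of $S_{T-1}$ is~0. Claims are checked as follows.

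\begin{description}
\item[$\Rec$.] If $z=0$ or $z\geq T$, compare $b$ with the known bit. Otherwise decrement $z$ and check the appropriate output gate.

\item[$\Gate$.] For a gate that is not an input, ask for the values of its arguments and compare. For an input from $y$, use a query. For an input from $S_t$, check a $\Rec$ claim.

For the input that is bit $j$ of $S_{\pi(t)}$, start with $u$ empty and $r=t$, so that $t=L_u[r]$. Repeat the following while $|u|<h$.
\begin{enumerate}
\item Ask, by a $\Ptr$ claim, for bit $|u|+1$ of the pointer of $L_u[r]$, and call it $d$. Put $v=r$ and $\rho=0$, so that $t=L^d_{u,v}[\rho]$.
\item While $v$ is non-empty, remove its last bit and turn that cell into a leading zero of $\rho$. If the removed bit was 1, add $|L^d_{u,v0}|$ to $\rho$, where $v$ is the shortened string. By~\eqref{eq:concat}, the equation $t=L^d_{u,v}[\rho]$ is preserved.
\item Now $t=L_{ud}[\rho]$. By~\eqref{eq:size}, the leading bit of $\rho$ is 0. Overwrite it with $d$, and continue with $ud$ and $\rho$ in place of $u$ and~$r$.
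\end{enumerate}
At the end $u=\pi(t)$. Check $\Rec(u,j,b)$.

\item[$\Ptr$.] If the first argument is empty, require $r<T$ and check $\Rec(r,j,b)$.

To check $\Ptr(ud,r,j,b)$, start with $v$ empty and $\rho=r$, turning the cell of $d$ into a leading zero of $\rho$. Repeat the following while $|u|+|v|<h$. Guess a bit $\beta$. If $\beta=1$, subtract $|L^d_{u,v0}|$ from $\rho$. Require that $\rho$ is non-negative and has a leading zero. Overwrite this zero with $\beta$, which becomes the last bit of~$v$.

At the end, check both $\Ptr(u,v,|u|+1,d)$ and $\Ptr(u,v,j,b)$.

\item[$\Cnt$.] If $|u|+|v|=h$, ask for bit $|u|+1$ of the pointer of $L_u[v]$. The count is 1 if this bit is $d$, and 0 otherwise. If $|u|+|v|<h$, compute the required digit of $|L^d_{u,v0}|+|L^d_{u,v1}|$ by asking for the digits of the two summands in turn. In both cases, compare the digit with~$b$.
\end{description}

\noindent{\em Step 4: accepted claims are true.}
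Use induction on the height of an accepting computation tree. By the induction hypothesis, all claims asked or checked while checking a given claim are true. For $\Rec$, $\Gate$ and $\Cnt$, the description above then shows that the claim is true.

For $\Ptr(ud,r,j,b)$, the first of the two final checks shows that $t=L_u[v]$ exists and equals $L^d_{u,v}[0]$. Going backwards through the loop and using~\eqref{eq:concat}, we get $t=L^d_{u,v}[\rho]$ at every stage. Hence $t=L_{ud}[r]$, and the second check gives the claim. The case of an empty first argument is immediate.

\smallskip\noindent{\em Step 5: true claims about records are accepted.}
This is clear for $S_0$ and for $S_z$ with $z\geq T$. Assume it for $S_0,\ldots,S_t$, where $t<T-1$. Call a block {\em past} if all its indices are occupied and all its entries are at most~$t$. We show by induction on $|u|$ that the machine accepts all true $\Ptr$ claims about entries of $L_u$ that are at most $t$, and all true $\Cnt$ claims about past blocks of~$L_u$.

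For empty $u$, the $\Ptr$ claims reduce to claims about $S_0,\ldots,S_t$. For every $u$, the assertion on $\Cnt$ follows from the one on $\Ptr$ by induction on the size of the block. Now let $t'\leq t$ be an entry of $L_{ud}$, and let $r'$ be its index in $L_u$. In the check of a $\Ptr$ claim about this entry, let the machine guess the bits of $r'$. Then $t'=L^d_{u,v}[\rho]$ throughout, so all requirements are met. The machine asks only about blocks $v0$ such that $v1$ is a prefix of $r'$. These blocks precede $t'$ in $L_u$, so they are past. The two final checks concern $t'$ as an entry of~$L_u$. This completes the induction on~$|u|$.

The check of an input from $S_{\pi(t)}$ likewise asks only about the entry $t$ and about past blocks. It ends with a claim about $S_{\pi(t)}$, where $\pi(t)\leq t$ or $\pi(t)\geq T$. So, by induction along $C$, all true claims $\Gate(t,g,b)$ are accepted. Hence so are all true claims about $S_{t+1}$.

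By Steps 4 and 5, the machine accepts iff the last bit of $S_{T-1}$ is~0.\myend
\end{proof}

\subsection{Encoding a Register Machine}

Write $\varphi^1$ for $\varphi$ and $\varphi^0$ for $\lnot\varphi$. Let $B_0=p$ and $B_{j+1}=\dia{\sigma}B_j$. The {\em word} of a state is the sequence of truth values of $B_0,\ldots,B_{h-1}$ at it. Its {\em next word} is the sequence of truth values of $B_1,\ldots,B_h$.

\begin{lemma}\label{lem:copy}
One can construct, in time polynomial in $h$, a formula $\Copy$ that holds at $x$ iff the word of every $\sigma$-successor of $x$ equals the next word of $x$. Its lean consists of $p$, one modal atom for each of $B_1,\ldots,B_h$, and $O(\log h)$ further modal atoms.
\end{lemma}
\begin{proof}
Each binary digit of the number of ones among $h$ bits has a Boolean formula of polynomial size, obtained from a tree of carry-save adders~\cite{Wegener87}. Let $W_l$ and $W'_l$ be the formula for digit $l$, applied to $B_0,\ldots,B_{h-1}$ and to $B_1,\ldots,B_h$, respectively. Put
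\[ \Copy=\bigwedge_l\bigl((W'_l\to[\sigma]W_l)\land(\lnot W'_l\to[\sigma]\lnot W_l)\bigr). \]
This says that the word of each $\sigma$-successor has as many ones as the next word of~$x$. If $B_j$ holds at a $\sigma$-successor, then $B_{j+1}$ holds at $x$. So the first word is coordinatewise below the second, and they have equally many ones iff they are equal.\myend
\end{proof}

\begin{lemma}\label{lem:enc}
Given a register machine of length $h$, one can construct in polynomial time an ABox $\{a_0\!:\!\varphi\}$ that is satisfiable iff the machine fails to accept some~$y$. It has at most $k$ inner nominals and lean size $h+O(k+\log(h|Q|))$.
\end{lemma}
\begin{proof}
Introduce a symbol $\hat q$ for each query state $q$. Encode these symbols and the control states by distinct valuations of $O(\log|Q|)$ propositions $c_l$. For a symbol or control state $z$, let $c_{l,z}$ be the $l$th literal of its code, and let $\code(z)=\bigwedge_l c_{l,z}$. Take one more proposition $g$, and put $g_1=g$ and $g_2=\lnot g$. For $\varrho\in\{\sigma,\tau\}$ and $e\in\{1,2\}$, let
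\[ \Go(\varrho,e,z)=\dia{\varrho}g_e\land\bigwedge_l[\varrho](g_e\to c_{l,z}). \]
We describe a set of configurations that are not accepted. Define formulas $\Psi_z$ as follows.
\begin{itemize}
\item If $q$ is accepting, then $\Psi_q=\bot$.
\item If $q$ is existential, then $\Psi_q$ is
\[ \Copy\land\bigwedge_{\beta\in\{0,1\}}\Bigl(B_0^\beta\to B_h^{\Wr(q,\beta)}\land\bigl(\Go(\sigma,1,q_1(\beta))\land\Go(\sigma,2,q_2(\beta))\bigr)\Bigr). \]
\item If $q$ is universal, then $\Psi_q$ is the same formula with $\lor$ between the two occurrences of $\Go$.
\item If $q$ is a query $(i,j,b)$, then $\Psi_q=\Go(\tau,1,\hat q)$ and $\Psi_{\hat q}=\dia{\sigma}a_i\land[\sigma]a_i\land B_{j+1}^{1-b}$.
\end{itemize}
Let
\[ \varphi=\code(q_0)\land\bigwedge_{j<h}\lnot B_j\land[(\sigma\cup\tau)^*]\bigwedge_z(\code(z)\to\Psi_z). \]
All formulas $\Go(\varrho,e,z)$ together have $O(\log|Q|)$ distinct modal subformulas. The nominals contribute at most $2k$ modal atoms, and the outer box contributes two. With Lemma~\ref{lem:copy}, this gives the lean size.

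Suppose that the ABox has a model. Let row $i$ of $y$ be the word of $a_i$. Say that a state {\em carries} $(q,\xi)$ if it is reachable from $a_0$ by $\sigma$ and $\tau$, satisfies $\code(q)$, and has word $\xi$. We show by induction on the definition of acceptance that no accepted configuration is carried.

An accepting control state is excluded by $\bot$. A state carrying a query $(i,j,b)$ has a $\tau$-successor whose only $\sigma$-successor is $a_i$ and at which $B_{j+1}$ has value $1-b$. So $y_{ij}=1-b$. By Lemma~\ref{lem:copy}, if an existential configuration is carried, then both its successors are. If a universal one is carried, then one of its successors is. This completes the induction. Since $a_0$ carries $(q_0,0^h)$, the machine does not accept~$y$.

Conversely, suppose that $y$ is not accepted. For each configuration $(q,\xi)$ that is not accepted and each $e\in\{1,2\}$, create a state $(q,\xi,e)$. It satisfies $\code(q)$ and $g_e$, and it satisfies $p$ iff $\xi$ begins with~1. Write $\xi=\beta\xi'$.
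\begin{itemize}
\item If $q$ is existential or universal, the $\sigma$-successors of this state are those triples $(q_{e'}(\beta),\xi'\,\Wr(q,\beta),e')$, for $e'=1,2$, that are states. Both are states if $q$ is existential, and at least one is if $q$ is universal.
\item If $q$ is a query $(i,j,b)$, its only $\sigma$-successor is $(\Loop,\xi'\beta,1)$. It also has one new $\tau$-successor, which satisfies $\code(\hat q)$ and $g$, and whose only $\sigma$-successor is~$a_i$.
\end{itemize}
Interpret $a_0$ as $(q_0,0^h,1)$. For $i\geq1$, interpret $a_i$ as $(\Loop,y_i,1)$, where $y_i$ is row $i$ of~$y$.

Every state $(q,\beta\xi',e)$ has a $\sigma$-successor. All its $\sigma$-successors have the same second component, and this component begins with $\xi'$. By induction on $j<h$, the value of $B_j$ at any state $(q,\xi,e)$ is therefore bit $j$ of $\xi$, counting from~0. It follows that $\Copy$ holds at these states and that $B_h$ gives the appended bit. A query configuration that is not accepted has $y_{ij}=1-b$, so $\Psi_{\hat q}$ holds at its $\tau$-successor. Thus every state satisfies the formula $\Psi_z$ for its code, and $\varphi$ holds at~$a_0$.\myend
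\end{proof}

\subsection{Lower Bounds}

\begin{proof}[of Theorem~\ref{thm:opt}]
By Lemmas~\ref{lem:ram} and~\ref{lem:enc}, an instance $(x,h)$ of a $k$-search problem reduces in polynomial time to an ABox with one assertion, at most $k$ inner nominals, and $m=h+O(\log(h+|x|))$. Then $2^{em}=2^{eh}(h+|x|)^{O(1)}$, so $s_k\leq e_k$.

Conversely, let $R$ read an ABox of width 0 from $x$ and a nominal assignment $\eta$ from $y$, and test for a match in $G_\eta$. By Lemma~\ref{lem:close} and the proof of Theorem~\ref{thm:upper}, this takes at most $2^h$ steps for some $h=(1+\eps)m+O(\log n)$ with $2^h\geq D$. The assignment fits into $kh$ bits. So satisfiability reduces to a $k$-search problem, and $e_k\leq(1+\eps)s_k$ for every $\eps>0$. This proves the first assertion.

A language decidable in time $2^N$ reduces to a 0-search problem with $h=N$. By the time hierarchy theorem, $s_0\geq1$, and hence $e_0=s_0=1$. For $k=0$ the formula of Lemma~\ref{lem:enc} belongs to PDL. This proves the second assertion.

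Finally, let $x$ be a CNF with $N$ variables, and put $h'=\lceil N/(k+1)\rceil$. Let $R$ read the values of $kh'$ variables from $y$ and try all values of the others. This is a $k$-search instance with $h=h'+O(\log|x|)$. If $s_k<k+1$, then CNF satisfiability is decidable in time $2^{(1-\delta)N}|x|^{O(1)}$ for some $\delta>0$, contrary to SETH.\myend
\end{proof}

\begin{proof}[of Theorem~\ref{thm:width}]
For $w=1$, the first assertion follows from Theorem~\ref{thm:opt}. Let $w\geq2$, and take an $\ell$-CNF with $N$ variables. Split the variables into $k+w$ groups of size at most $h=\lceil N/(k+w)\rceil$. The values of group $i$ will form the word of a nominal $a_i$. Assert $a_i\!:\!a_i$ for $i\leq k$, so that these nominals are inner.

For each clause $C$, take a nominal $b_C$. Suppose that its $l$th literal says that variable $j$ of group $i$ has value $\beta$, where $0\leq j<h$. Take a nominal $b_{C,l}$ and assert
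\[ \tau(b_C,b_{C,l}),\qquad \sigma(b_{C,l},a_i),\qquad b_{C,l}\!:\,u_l\land\Copy\land(f\to B_{j+1}^\beta), \]
where $f,u_1,\ldots,u_\ell$ are propositions. Also assert $b_C\!:\!\Sat_C$, where $\Sat_C=\bigvee_l[\tau](u_l\to f)$ and $l$ ranges over the positions of~$C$.

By Lemma~\ref{lem:copy}, if $\Sat_C$ holds at $b_C$, then the words of the $a_i$ satisfy $C$. Conversely, take any values for the variables. Interpret the nominals by distinct states with only the asserted edges, and attach to each $a_i$ a $\sigma$-path that spells its word with $p$. Make only $u_l$ among $u_1,\ldots,u_\ell$ true at $b_{C,l}$, and make $f$ true there iff the literal is true. Then the displayed assertions hold, and $\Sat_C$ holds at $b_C$ iff $C$ is satisfied.

The lean size is $h+O(\ell+\log h)$. A tree decomposition has a central bag consisting of the $w$ outer nominals $a_i$. For each $C$, attach to it a bag that adds $b_C$. To that bag attach the bags $\{b_C,b_{C,l},a_i\}$, omitting $a_i$ if it is inner. The width is at most $w$. An algorithm with the excluded running time would solve $\ell$-SAT in time $2^{(1-\eps/(k+w))N}N^{O(1)}$ for every $\ell$, contrary to SETH.

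For Max-3-SAT, use $k+w+1$ groups, with $h=\lceil N/(k+w+1)\rceil$, and drop the assertions $b_C\!:\!\Sat_C$. Assign each clause to one triple of groups that contains its variables. There are constantly many triples. So it suffices to decide, for polynomially many choices of a target number for each triple, whether some assignment satisfies at least that many clauses of every triple.

For each triple, join the nominals $b_C$ of its clauses into a path by a new atomic program $\tau'$, and append one extra nominal. Let $O(\log N)$ propositions encode a counter. Assert that it is 0 at the start of the path and equals the target at the end. At $b_C$ assert, for each value $c$ below the number of clauses: if the counter is $c$, then either it is $c$ at all $\tau'$-successors, or $\Sat_C$ holds and it is $c+1$ at all $\tau'$-successors. Written bit by bit, this needs $O(\log N)$ modal atoms. The ABox is satisfiable iff the targets can be met.

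The central bag now has $w+1$ elements. For each triple, attach to it a path of bags, each containing the outer $a_i$ of the triple and two consecutive nominals of the $\tau'$-path. Attach the bags for the $b_{C,l}$ as before. The width is at most $\max(w,4)=w$, and $m=N/(k+w+1)+O(\log N)$. The second assertion follows.\myend
\end{proof}

\begin{proof}[of Theorem~\ref{thm:length}]
Let $L\in\mathrm{NTIME}(N^2)$, over the binary alphabet. A word $x$ of length $N$ belongs to $L$ iff, for some Boolean $s\times s$ matrix $y$, the pair $(x,y)$ passes a fixed polynomial-time test. Here $s=O(N)$ is a power of two and $s\geq N$.

By~\cite{CKS81}, the test is performed by an alternating Turing machine with one work tape of $O(\log N)$ cells, which initially holds $N$ in binary. We may assume that it has binary branching and halts on all branches. It can keep the position of the input head on its tape, guess each bit that it reads, and verify the guess on a separate universal branch. So we may also assume that it reads the input only in a final step. That step compares one bit of $x$ or $y$ with a bit $\beta$ in the control state, and the address is written in binary on fixed cells.

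As in~\cite{FL79}, we describe an accepting computation. Take a proposition for each cell and each symbol, where symbols also record the head and the control state. Let $\Psi$ be the conjunction of the following conditions.
\begin{enumerate}
\item Each cell holds exactly one symbol.
\item For $e=1,2$, the symbols in any three consecutive cells determine, according to the $e$th move, the middle symbol at all $\sigma_e$-successors. End markers are preserved.
\item An existential configuration satisfies $\dia{\sigma_1}\top\lor\dia{\sigma_2}\top$, a universal one satisfies $\dia{\sigma_1}\top\land\dia{\sigma_2}\top$, and no configuration is rejecting.
\item If the configuration compares $x_j$ with $\beta$, then $x_j=\beta$.
\item If it compares $y_{ij}$ with $\beta$, then $[\tau]a_i$ and $\dia{\tau}p_j^\beta$ hold.
\end{enumerate}
The first three conditions have length $O(\log N)$. For each $\beta$, write the fourth as a decision tree over the address bits, with leaves $\top$ and $\bot$. Write the fifth as a conjunction of two decision trees, one over the bits of $i$ with leaves $[\tau]a_i$, and one over the bits of $j$ with leaves $\dia{\tau}p_j^\beta$. These formulas have length $O(s)$.

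The ABox asserts, at one further nominal, the initial configuration and $[(\sigma_1\cup\sigma_2)^*]\Psi$. Its size is $O(N)$. Given a model, let $y_{ij}$ be the value of $p_j$ at $a_i$. Since all branches halt, induction from the leaves shows that every configuration of the computation tree that is represented at a reachable state is accepted. Hence $x\in L$. Conversely, an accepting computation tree on $(x,y)$ becomes a model when we add one state $a_i$ for each row of $y$ and the required $\tau$-edges.\myend
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have sharpened the \textsc{ExpTime} bound of~\cite{Nguyen17}, and the bound obtained from~\cite{KSS11}, to an explicit exponent. In terms of the lean size, PDL has time complexity $2^{(1\pm o(1))m}$ up to polynomial factors. Under SETH, each inner nominal costs exactly one more factor $2^m$. Outer nominals affect the exponent only through the treewidth of their role assertions.

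For $k\geq1$, the equality $e_k=s_k$ is unconditional but the value $k+1$ is not. Removing the hypothesis would require a new lower bound for general computation. Indeed, if nondeterministic linear time on RAMs were contained in deterministic time $N^{1+o(1)}$, then padding would give $e_k=s_k=1$ for all~$k$. For $w\in\{1,2,3\}$, our bounds on the coefficient of $m$ differ by one. We have not determined the constant in the exponent $O(n^2)$.

The calculus is designed for the worst case. Unlike those of~\cite{KS14,Nguyen17}, it works with complete types and is not goal-directed, and we have not implemented it. The data structure of~\cite{BCK24} is needed only for $w=0$. For $w\geq1$, recomputing reachability after each round of closures takes time $D^2n^{O(1)}$, which is within the stated bound.

\end{document}
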